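# Knowing-value logic over arbitrary theories: completeness, addition, and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Wang axiomatized conditional knowing-value logic over successor arithmetic, proved it decidable, and left addition and multiplication open. We give one calculus that is strongly complete over every countable first-order theory. Over a fixed structure, the logic has the finite model property and is decidable exactly when the existential theory of the structure is. With at least two agents, satisfiability is PSPACE-complete for successor, NEXPTIME-complete for addition, and undecidable for multiplication. We also show that one-agent axioms suffice exactly when the universal theory has amalgamation, and that Wang's elimination rule is too weak for addition.

## 1. Previous work and new results

The formula $Kv_i(\varphi,t)$ says that agent $i$ knows the value of $t$, given $\varphi$. Plaza [14] introduced the unconditional operator. Y. Wang and Fan [19] axiomatized the conditional one in a language without equality or function symbols. Ding [6] proved PSPACE-completeness for that language over arbitrary Kripke frames.

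Baltag [1] and Baltag and Smets [2, 3] give complete, decidable logics of values with equality and function symbols. These have further epistemic operators that we do not consider. Their symbols are interpreted freely, apart from equality, some distinguished constants and, in [3], a total order. They do not axiomatize arithmetic on values.

Write
$$\mathbf N_S=(\mathbb N,0,S),\qquad \mathbf N_+=(\mathbb N,0,S,+),\qquad \mathbf N_\times=(\mathbb N,0,S,+,\times).$$
The best previous result for arithmetic is due to H. Wang [18]. It gives a calculus that is weakly complete over $\mathbf N_S$ and strongly complete over $\mathbb N^\star$, the extension of $\mathbf N_S$ by countably infinitely many $\mathbb Z$-chains. It also gives decidability through an exponential bound on model size. The completeness proof uses the equivalence of $Kv_i(\varphi,St)$ and $Kv_i(\varphi,t)$, which has no analogue for sums. Completeness and decidability with addition and multiplication are left open there.

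We settle these questions. The calculus $\mathsf{KV}(T)$ is defined in Section 2. Theorems A and B include public announcements.

**Theorem A (completeness).** Fix a countable first-order signature.

1. For every theory $T$, the calculus $\mathsf{KV}(T)$ is sound and strongly complete over the models of $T$.
2. For every structure $\mathfrak A$, the calculus $\mathsf{KV}(\mathrm{Th}\,\mathfrak A)$ is sound and weakly complete over $\mathfrak A$. It is strongly complete over $\mathfrak A$ if and only if every countable model of the universal theory of $\mathfrak A$ embeds in $\mathfrak A$.
3. For $\mathbf N_+$, the arithmetic axioms can be taken to be P1–P5 of Section 5. The calculus is weakly complete over $\mathbf N_+$ and strongly complete over every nonprincipal ultrapower $\mathbf N_+^{\mathbb N}/U$. It is strongly complete over no single countable model of $\mathrm{Th}\,\mathbf N_+$.

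Part 2, applied to $\mathbf N_S$ and $\mathbb N^\star$, covers both semantics of [18].

**Theorem B (complexity).** A formula satisfiable over $\mathfrak A$ has a model over $\mathfrak A$ with finitely many worlds. For a finite signature, satisfiability over $\mathfrak A$ is decidable if and only if the existential theory of $\mathfrak A$ is. Over the natural numbers its complexity is as follows.

| Values | One agent | Two or more agents |
|---|---|---|
| $\mathbf N_S$ | NP-complete | PSPACE-complete |
| $\mathbf N_+$ | NP-complete | NEXPTIME-complete |
| $\mathbf N_\times$ | $\Sigma^0_1$-complete | $\Sigma^0_1$-complete |

The table is unchanged if $<$ is added.

Thus validity over $\mathbf N_\times$ has no effective axiomatization, while Theorem A gives one over the models of Peano arithmetic.

The last theorem explains why addition needs a new rule. It concerns announcement-free formulas. A *one-agent axiom* is a substitution instance of a valid schema that mentions at most one agent. All axioms of the announcement-free calculus of [18] are of this kind.

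**Theorem C (the need for a rule).** Suppose there are at least two agents.

1. The one-agent axioms, with modus ponens and necessitation, are complete over the models of $T$ if and only if the models of $T_\forall$ have the amalgamation property. This holds for both weak and strong completeness. The condition is satisfied by $\mathrm{Th}\,\mathbf N_S$.
2. For $\mathrm{Th}\,\mathbf N_+$, this system is incomplete even after adding replacement of equivalents and the rule $\mathrm{Kv}^r$-Elim of [18].

## 2. Language and calculus

Fix a countable signature $\sigma$ with equality $\approx$, a countably infinite set $C$ of *names*, and a nonempty countable set of agents. Terms are $\sigma$-terms with names in the role of variables. A *plain* formula is a quantifier-free $\sigma$-formula in the names. Formulas are given by
$$\varphi::=\alpha\mid\neg\varphi\mid\varphi\wedge\varphi\mid K_i\varphi\mid Kv_i(\varphi,t)\mid[\varphi]\varphi,$$
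where $\alpha$ is atomic or $\top$. A formula is *static* if it contains no announcement $[\varphi]$. We write $\widehat K_i$ for $\neg K_i\neg$ and $Kv_it$ for $Kv_i(\top,t)$. For a tuple of names, $Kv_i\bar c$ is the conjunction of the $Kv_ic_j$.

A *model over a structure* $\mathfrak A$ consists of a nonempty set $W$ of worlds, an equivalence relation $\sim_i$ for each agent, and a map $V:W\times C\to A$. Terms and atoms are evaluated at $w$ in $\mathfrak A$ under $V(w,\cdot)$. The value of $t$ is written $t^w$. The modal clauses are:

- $w\models K_i\varphi$ iff $\varphi$ holds at every $v\sim_iw$.
- $w\models Kv_i(\varphi,t)$ iff $t^u=t^v$ for all $u,v\sim_iw$ that satisfy $\varphi$.
- $M,w\models[\psi]\varphi$ iff $M,w\models\psi$ implies $M|\psi,w\models\varphi$, where $M|\psi$ is the restriction of $M$ to its $\psi$-worlds.

This is the semantics of [18] with an arbitrary value structure.

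We write $\Gamma\vdash\varphi$ if $\vdash\bigwedge\Gamma_0\to\varphi$ for some finite $\Gamma_0\subseteq\Gamma$. Weak completeness means that every consistent formula is satisfiable. Strong completeness means that every consistent set is.

Let $T_\forall$ be the set of universal consequences of $T$. A structure satisfies $T_\forall$ exactly when it embeds in a model of $T$ [9, §6.5]. Composing $V$ with an embedding changes no truth value. Hence satisfiability over models of $T$ and over models of $T_\forall$ coincide.

**The calculus $\mathsf{KV}(T)$.** Its axioms are the tautologies, the S5 axioms for each $K_i$, and the following.

- **(Th)** Every plain formula whose universal closure follows from $T$.
- **(V1)** $Kv_ic\to K_iKv_ic$.
- **(V2)** $Kv_i\bar c\wedge\beta\to K_i\beta$, where $\beta$ is plain and all its names are in $\bar c$.
- **(V3)** $Kv_ic\wedge K_i(\varphi\to c\approx t)\to Kv_i(\varphi,t)$.
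- **(V4)** $Kv_ic\wedge Kv_i(\varphi,t)\wedge\widehat K_i(\varphi\wedge c\approx t)\to K_i(\varphi\to c\approx t)$.

It also has the usual reduction axioms [18, 19]:
$$\begin{aligned}
[\psi]\alpha&\leftrightarrow(\psi\to\alpha),\\
[\psi]\neg\varphi&\leftrightarrow(\psi\to\neg[\psi]\varphi),\\
[\psi](\varphi\wedge\chi)&\leftrightarrow[\psi]\varphi\wedge[\psi]\chi,\\
[\psi]K_i\varphi&\leftrightarrow(\psi\to K_i[\psi]\varphi),\\
[\psi]Kv_i(\varphi,t)&\leftrightarrow(\psi\to Kv_i(\psi\wedge[\psi]\varphi,t)).
\end{aligned}$$
Its rules are modus ponens, necessitation, replacement of provable equivalents, and
$$\textbf{(Name)}\qquad\frac{Kv_ic\wedge c\approx t\to\psi}{\psi}\qquad(c\text{ does not occur in }t\text{ or }\psi).$$

Axiom V3 is an instance of KVE1 of [18], and V2 is a version of the knowledge-of-predicates axiom of [2]. The rule is an analogue, for values, of the naming rule of hybrid logic [4, §7.3].

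**Soundness.** Fix $\mathfrak A\models T_\forall$. The axioms are valid over $\mathfrak A$ by the truth clauses, and the first three rules preserve validity. Suppose that the conclusion $\psi$ of Name fails at $w$. Give $c$ the value $t^w$ at every world. This affects neither $t$ nor $\psi$, and makes the premise false at $w$. So Name also preserves validity over $\mathfrak A$.

## 3. Proof of Theorem A(1)

We build a tree of maximal consistent sets in which every value has, for each agent, a name whose value that agent knows. The term structures at adjacent nodes are then isomorphic, so all of them can be identified with one structure. The step-by-step construction and the re-rooting argument are adapted from the treatment of non-standard rules in tense logic; see [17] and [4, §§4.6–4.7].

Let $\Gamma$ be consistent. By the reduction axioms and replacement, we may assume its formulas are static. All formulas in this section are static.

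We may also assume that $\Gamma$ omits infinitely many names. Indeed, an injective renaming preserves satisfiability in both directions. It preserves consistency because it agrees on each finite set with a permutation of $C$, and the calculus is invariant under permutations.

### Networks

A *network* is a finite undirected tree whose edges are labelled by agents and whose nodes $w$ are labelled by sets $L(w)$ of formulas.

Suppose first that all labels are finite. Root the tree at $w$. Working up from the leaves, assign to each node the conjunction of its label and of one formula $\widehat K_i\chi$ for each child. Here $i$ labels the edge to the child and $\chi$ is the child's formula. Let $F_w$ be the formula assigned to the root.

Whether $F_w$ is consistent does not depend on $w$. To see this, let $w,v$ be joined by an $i$-edge. Up to the order of conjuncts,
$$F_w=\varphi\wedge\widehat K_i\psi,\qquad F_v=\psi\wedge\widehat K_i\varphi,$$
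where $\varphi$ and $\psi$ describe the two sides of the edge. If $\vdash\widehat K_i\psi\to\neg\varphi$, then $\vdash K_i\widehat K_i\psi\to K_i\neg\varphi$. Since S5 proves $\psi\to K_i\widehat K_i\psi$, we get $\vdash\neg F_v$. The converse is symmetric.

Call an arbitrary network *consistent* if $F_w$ is consistent whenever each label is replaced by a finite subset. Note that enlarging finite labels provably strengthens $F_w$.

**Lemma 1.** Let $w$ be a node of a consistent network. Each of the following extensions can be made while preserving consistency.

- (a) Given $\chi$, add one of $\chi,\neg\chi$ to $L(w)$.
- (b) If $\neg K_i\chi\in L(w)$, attach to $w$ by an $i$-edge a new leaf labelled $\{\neg\chi\}$.
- (c) Given $i$ and $t$, add $Kv_ic\wedge c\approx t$ to $L(w)$, where $c$ occurs neither in $t$ nor in any label.

*Proof.* Root the network at $w$.

(a) Suppose both choices are inconsistent. Take the union of the finite parts of the old labels used in the two refutations. The resulting $F_w$ is inconsistent with both $\chi$ and $\neg\chi$, so it is inconsistent.

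(b) We may include $\neg K_i\chi$ in the finite label of $w$. It implies the new conjunct of $F_w$.

(c) An inconsistency gives $\vdash Kv_ic\wedge c\approx t\to\neg F_w$ for some finite part of the old network. Name then gives $\vdash\neg F_w$. ∎

Start with a single node $r$ labelled $\Gamma$. Each node gives rise to countably many tasks of types (a)–(c). Schedule them so that all are performed within $\omega$ steps. A fresh name is available at every finite stage.

The limit is a countable tree $W$ labelled by maximal consistent sets $\Gamma_w$. Put $w\sim_iv$ if all edges on the path from $w$ to $v$ are $i$-edges. Then
$$K_i\chi\in\Gamma_w\iff\chi\in\Gamma_v\text{ for all }v\sim_iw.\tag{1}$$
The direction from right to left follows from (b). For the other direction, consider an $i$-edge $wv$. If $K_i\chi\in\Gamma_w$ and $\neg\chi\in\Gamma_v$, then some consistent $F_w$ implies $K_i\chi\wedge\widehat K_i\neg\chi$, which is impossible. The axioms $K_i\chi\to K_iK_i\chi$ and $K_i\chi\to\chi$ extend this to paths of every length.

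### Values

By (Th), the relation "$s\approx t\in\Gamma_w$" is a congruence on terms that respects the atomic formulas in $\Gamma_w$. Let $\mathfrak A_w$ be the quotient term structure, with elements $[t]_w$. A plain formula holds in $\mathfrak A_w$ under $c\mapsto[c]_w$ exactly when it belongs to $\Gamma_w$. All term instances of $T_\forall$ belong to $\Gamma_w$, so $\mathfrak A_w$ is a countable model of $T_\forall$.

Put $C_i(w)=\{c:Kv_ic\in\Gamma_w\}$, and let $w\sim_iv$. We have three facts.

- By V1 and (1), $C_i(w)=C_i(v)$.
- By V2 and (1), $\Gamma_w$ and $\Gamma_v$ contain the same plain formulas in these names.
- By (c), every element of $\mathfrak A_w$, and every element of $\mathfrak A_v$, is the class of one of these names.

Apply the second fact to formulas of the forms $c\approx d$, $f(\bar c)\approx d$ and $R(\bar c)$. It follows that
$$[c]_w\mapsto[c]_v\qquad(c\in C_i(w))$$
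is an isomorphism $\mathfrak A_w\to\mathfrak A_v$.

Let $e_w:\mathfrak A_w\to\mathfrak A_r$ be the composite of these isomorphisms along the edges of the unique path from $w$ to $r$. Define $V(w,c)=e_w([c]_w)$. This gives a model over $\mathfrak A_r$ in which
$$w\models\beta\iff\beta\in\Gamma_w\quad\text{for every plain }\beta,\tag{2}$$
$$V(v,c)=V(w,c)\quad\text{whenever }c\in C_i(w)\text{ and }v\sim_iw.\tag{3}$$

### Truth lemma

We prove by induction on $\chi$ that $w\models\chi$ iff $\chi\in\Gamma_w$. Atoms are covered by (2), the Boolean cases are immediate, and $K_i$ is covered by (1).

Let $\chi=Kv_i(\varphi,t)$. If some $v\sim_iw$ satisfies $\varphi$, use (c) at $v$ to choose $c\in C_i(v)=C_i(w)$ with $c\approx t\in\Gamma_v$. Otherwise choose any $c\in C_i(w)$. Put $\kappa=K_i(\varphi\to c\approx t)$. Then
$$w\models\chi\iff w\models\kappa\iff\kappa\in\Gamma_w\iff\chi\in\Gamma_w.$$

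The first equivalence follows from (2), (3) and the choice of $c$. The second follows from (1), (2) and the induction hypothesis for $\varphi$. In the third, the forward direction is V3. For the backward direction, if no $v\sim_iw$ satisfies $\varphi$, then $\kappa\in\Gamma_w$ by the second equivalence. Otherwise $\widehat K_i(\varphi\wedge c\approx t)\in\Gamma_w$ by (1), and V4 applies.

Hence $r$ satisfies $\Gamma$. This proves Theorem A(1), with a countable model of $T_\forall$ as value structure. ∎

## 4. Finite models

We first remove announcements at polynomial cost. For propositional announcement logic, Lutz [11] showed that announcements do not raise the complexity.

**Lemma 2.** Every formula can be translated in polynomial time into an equivalent static formula, represented as a directed acyclic graph with shared subformulas.

*Proof.* For static $\gamma$, let $\tau(\cdot,\gamma)$ fix atoms and $\top$, commute with Boolean connectives, and satisfy
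$$\begin{aligned}
\tau(K_i\varphi,\gamma)&=K_i(\gamma\to\tau(\varphi,\gamma)),\\
\tau(Kv_i(\varphi,t),\gamma)&=Kv_i(\gamma\wedge\tau(\varphi,\gamma),t),\\
\tau([\psi]\varphi,\gamma)&=\tau(\psi,\gamma)\to\tau(\varphi,\gamma\wedge\tau(\psi,\gamma)).
\end{aligned}$$
By induction on $\varphi$, if $M,w\models\gamma$, then $M|\gamma,w\models\varphi$ iff $M,w\models\tau(\varphi,\gamma)$. The last case uses $(M|\gamma)|\psi=M|(\gamma\wedge\tau(\psi,\gamma))$.

So $\tau(\varphi,\top)$ is equivalent to $\varphi$. With sharing, each subformula occurrence of $\varphi$ is processed once and creates a bounded number of new formula nodes. ∎

Now let $\varphi$ be static. Let $\Sigma$ be its set of subformulas, $n=|\Sigma|$, and $d\le n$ its modal depth, counting both $K_i$ and $Kv_i$.

In a *tree model*, the worlds form a rooted tree with edges labelled by agents, and no edge has the same label as the edge immediately above it. The relation $\sim_i$ is connectedness by $i$-edges. Thus each $\sim_i$-class consists of one node, its *head*, and the $i$-children of that node.

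The next lemma is the usual selection argument; compare [18, §5].

**Lemma 3.** If $\varphi$ is satisfiable over $\mathfrak A$, it holds at the root of a tree model over $\mathfrak A$ of height at most $d$ and branching at most $2n$. Only agents occurring in $\varphi$ label its edges. In particular, the model has at most $(2n+1)^n$ worlds, and at most $2n+1$ if only one agent occurs.

*Proof.* Suppose $M,w_0\models\varphi$. We build a tree together with a map $\pi$ into $M$ that sends the root to $w_0$. Each node $u$ gets the values of $\pi u$.

Let $u$ have depth less than $d$, and let $i$ be an agent that does not label the edge above $u$. For each $K_i\psi\in\Sigma$ false at $\pi u$, add an $i$-child mapped to a witness. For each $Kv_i(\psi,t)\in\Sigma$ false at $\pi u$, add two $i$-children mapped to a witnessing pair.

We claim that $u$ and $\pi u$ agree on every $\chi\in\Sigma$ of modal depth at most $d-\operatorname{depth}(u)$. In the induction on $\chi$, only $\chi=K_i\psi$ and $\chi=Kv_i(\psi,t)$ need an argument.

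All nodes in the $i$-class of $u$ have depth at most $\operatorname{depth}(u)+1$, so the induction hypothesis for $\psi$ applies to them. The map $\pi$ sends this class into the $i$-class of $\pi u$. Hence if $\chi$ is true at $\pi u$, it is true at $u$. If $\chi$ is false at $\pi u$, it is false at $\pi h$, where $h$ is the head of the class. Since $\operatorname{depth}(h)\le\operatorname{depth}(u)<d$, witnesses were added below $h$, and they falsify $\chi$ at $u$. ∎

Consider a finite frame $W$ and a labelling $\ell:W\to\mathcal P(\Sigma)$. Call $\ell$ *correct* for $V$ if, for all $w$ and $\chi\in\Sigma$, we have $\chi\in\ell(w)$ exactly when the truth clause for $\chi$ holds at $w$, with the truth of immediate subformulas read from $\ell$. By induction, the only correct labelling is the one that records the true subformulas.

For fixed $W$ and $\ell$, correctness is a quantifier-free condition $\theta_{W,\ell}$ on the unknowns $x_{w,c}=V(w,c)$, where $c$ occurs in $\varphi$. The clause for an atom is that atom evaluated at $\bar x_w$. The clause for $Kv_i(\psi,t)$ is the conjunction of the equations $t(\bar x_u)\approx t(\bar x_v)$ over all $u,v\sim_iw$ with $\psi\in\ell(u)\cap\ell(v)$. The other clauses do not involve values. The formula $\theta_{W,\ell}$ is computable in time polynomial in $|W|$ and the size of the graph of $\varphi$.

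**Corollary 4.** The formula $\varphi$ is satisfiable over $\mathfrak A$ iff $\mathfrak A\models\exists\bar x\,\theta_{W,\ell}$ for some tree $W$ as in Lemma 3 and some $\ell$ that puts $\varphi$ at the root. There are finitely many such pairs up to isomorphism, and they do not depend on $\mathfrak A$.

## 5. Fixed structures and addition

### Proof of Theorem A(2)

Let $T=\mathrm{Th}\,\mathfrak A$. A consistent formula is satisfiable over some model of $T$. By Lemma 2 and Corollary 4, it is then satisfiable over $\mathfrak A$. This is weak completeness.

If every countable model of $T_\forall$ embeds in $\mathfrak A$, Section 3 gives strong completeness over $\mathfrak A$.

Conversely, assume strong completeness over $\mathfrak A$, and let $\mathfrak B\models T_\forall$ be countable. Choose a surjection $C\to B$. The set of plain formulas true under this assignment is consistent, by soundness. It therefore holds at a world of a model over $\mathfrak A$. The values at that world define an embedding of $\mathfrak B$ in $\mathfrak A$. ∎

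A countable model of $T_\forall$ embeds in a countable model of $T$. For successor, the latter consists of $\mathbb N$ and at most countably many $\mathbb Z$-chains [7, §3.1]. So the structure $\mathbb N^\star$ of [18] meets the criterion.

### Axioms for addition

Write $\underline k$ for $S^k0$ and $nx$ for the sum of $n$ copies of $x$.

- **(P1)** $+$ is associative and commutative with neutral element $0$, and $Sx\approx x+\underline1$.
- **(P2)** $x+z\approx y+z\to x\approx y$.
- **(P3)** $\neg\,Sx\approx0$.
- **(P4)** $nx\approx ny+\underline k\to x\approx y$, for $0\le k<n$.
- **(P5)** $x+y\approx\underline n\to\bigvee_{k\le n}x\approx\underline k$, for $n\ge0$.

The next lemma is an elementary first-order fact, which we prove for completeness. It uses Gordan's theorem [16, §7.8]: if no nontrivial nonnegative rational combination of finitely many rational vectors is zero, then some rational linear functional is positive on all of them.

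**Lemma 5.** P1–P5 axiomatize the universal theory of $\mathbf N_+$.

*Proof.* The axioms hold in $\mathbf N_+$. Conversely, let $M$ be a model of them generated by $a_1,\dots,a_m$, and let $F\subseteq M$ be finite. It suffices to find a homomorphism $M\to\mathbf N_+$ that is injective on $F$. Indeed, if $F$ contains the values of the terms of a quantifier-free formula, such a map preserves its truth value. So any counterexample to a universal sentence transfers to $\mathbf N_+$.

By P1 and P2, $M$ embeds in its group of differences $G$, which is finitely generated. By P3, the element $1=S0$ generates a copy of $\mathbb Z$, and $M\cap\mathbb Z=\mathbb N$.

The quotient $G/\mathbb Z$ is torsion-free. To see this, suppose $ng=nq+k$ with $q\in\mathbb Z$ and $0\le k<n$. Write $g-q=x-y$ with $x,y\in M$. Then $nx=ny+k$, so P4 gives $g=q$.

Hence $G=\mathbb Z\oplus H$ with $H$ free of finite rank. Write $a_j=k_j+h_j$ accordingly. If $h_j=0$, then $k_j\ge0$.

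No nontrivial combination $\sum n_jh_j$ of the nonzero $h_j$, with $n_j\in\mathbb N$, is zero. Otherwise $\sum n_ja_j\in M\cap\mathbb Z=\mathbb N$, and P5 would put every $a_j$ with $n_j>0$ in $\mathbb N$.

By Gordan's theorem, the rational functionals that are positive on all nonzero $h_j$ form a nonempty open cone. Choose $\lambda$ in this cone that does not vanish on any nonzero $H$-component of a difference of two elements of $F$. Scale $\lambda$ to be integer-valued on $H$. For a large integer $N$, the homomorphism
$$k+h\longmapsto k+N\lambda(h)$$
fixes $1$, sends every $a_j$ into $\mathbb N$, and is injective on $F$. ∎

### Proof of Theorem A(3)

Section 3 used (Th) only to show that $\mathfrak A_w$ is well defined and satisfies $T_\forall$. By Lemma 5, we may therefore replace (Th) by the term instances of the equality axioms and of P1–P5.

Weak completeness over $\mathbf N_+$ follows from part 2. A nonprincipal ultrapower $\mathbf N_+^{\mathbb N}/U$ is an $\aleph_1$-saturated model of $\mathrm{Th}\,\mathbf N_+$, so every countable model of that theory embeds in it [9]. Part 2 gives strong completeness over it.

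Finally, for each set $X$ of primes, consider
$$\{c\approx p\,d_p:p\in X\}\cup\{c\approx S(p\,d_p):p\text{ prime},\ p\notin X\}.$$
By the Chinese remainder theorem, this set is finitely satisfiable over $\mathbf N_+$, hence consistent. In any model of $\mathrm{Th}\,\mathbf N_+$, different sets $X$ require different values of $c$. So no countable model realizes them all. ∎

## 6. Proof of Theorem B

Lemmas 2 and 3 give the finite model property. Corollary 4 decides satisfiability whenever the existential theory of $\mathfrak A$ is decidable. The converse holds because a plain formula is satisfiable exactly when its existential closure is true.

For $\mathbf N_\times$, Corollary 4 puts satisfiability in $\Sigma^0_1$. It is $\Sigma^0_1$-hard already for equations, by the Davis–Putnam–Robinson–Matiyasevich theorem [12].

The existential theory of $(\mathbb N,0,S,+,<)$ is in NP. One guesses how the two sides of each atom compare, and then uses the fact that integer linear feasibility is in NP [13]. Guessing $(W,\ell)$ in Corollary 4 now gives the NEXPTIME upper bound for $\mathbf N_+$. With one agent, $W$ has linear size, which gives both NP upper bounds.

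Propositional letters can be simulated by atoms $c_p\approx0$. This gives NP-hardness. It also gives PSPACE-hardness for two agents, since satisfiability in two-agent S5 is PSPACE-hard [8].

Two bounds remain.

### Successor is in PSPACE

Take a tree model as in Lemma 3. We first shrink its values, as in the decidability proof of [18].

Let $B$ bound the number of occurrences of $S$ in any term of $\varphi$. Let $U$ consist of $0$ and all values taken by names of $\varphi$. Keep $0$ fixed, and replace each gap $\delta$ between consecutive elements of $U$ by $\min(\delta,B+1)$.

This map is strictly increasing. It preserves differences that are at most $B$, and keeps larger differences above $B$. So it preserves all atoms $S^ax\approx S^by$ and $S^ax<S^by$ of $\varphi$. It also preserves whether a term has equal values at two worlds. Hence $\varphi$ remains true. All relevant values are now at most $|U|(B+1)$, so they have polynomially many bits.

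An alternating machine searches for such a model with a correct labelling. It first guesses the values and the label of the root, with $\varphi$ in the label. At each node it then proceeds as follows.

1. It guesses at most $2n$ children, with their edge labels, values and labels. No new edge may repeat the label of the edge above the current node. At depth $d$ there are no children.
2. It checks the atomic and Boolean clauses at the current node.
3. For each agent $i$ of $\varphi$ that does not label the edge above, it checks the $K_i$- and $Kv_i$-clauses at all members of the $i$-class headed by the current node.
4. It moves universally to a child, accepting if there is none.

The class in step 3 consists of the current node and its $i$-children, so all the required data are available. Every class has a head, so every correctness condition is checked somewhere. Thus the machine accepts exactly the satisfiable formulas. It runs in alternating polynomial time, which equals PSPACE [5].

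### Addition is NEXPTIME-hard

We use Savitch's halving recursion [15], with $Kv$ carrying whole configurations between worlds. Arithmetic is known to cause a similar jump in complexity in some description logics [10].

Fix a language in NEXPTIME and a nondeterministic machine for it with one two-way infinite tape. An input is in the language iff some run accepts within $2^m$ steps, where $m$ is polynomial in the input length. Number the states, and let the tape alphabet be $\{0,\dots,b-1\}$ with blank $0$.

Encode a configuration as $(q,l,r)\in\mathbb N^3$, where $q$ is the state. The base-$b$ digits of $r$, least significant first, are the scanned symbol and the symbols to its right. Those of $l$ are the symbols to the left, nearest first.

Consider a transition from state $s$ to state $s'$ that reads $a$ and writes $a'$. With an auxiliary name $e$, it is described by
$$q\approx\underline s\ \wedge\ q'\approx\underline{s'}\ \wedge\ r\approx be+\underline a$$
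together with
$$\begin{cases}
r'\approx e\ \wedge\ l'\approx bl+\underline{a'}&\text{for a right move},\\[2pt]
\bigvee_{g<b}\bigl(l\approx bl'+\underline g\ \wedge\ r'\approx b(be+\underline{a'})+\underline g\bigr)&\text{for a left move}.
\end{cases}$$
Let $\mathrm{Step}(\bar x,\bar y,e)$ be the disjunction of these descriptions and of $\bar x\approx\bar y$, where $\bar x=(q,l,r)$ and $\bar y=(q',l',r')$. It holds for some $e$ exactly when $\bar y$ is reachable from $\bar x$ in at most one step.

Take a name $h$ and triples of names $\bar x_k,\bar y_k,\bar z_k$ for $0\le k\le m$. Let $i(k)\in\{1,2\}$ have the parity of $k$. Put $R_0=\mathrm{Step}(\bar x_0,\bar y_0,e)$. For $k\ge1$ and $i=i(k)$, put
$$\begin{aligned}
R_k={}&Kv_i\bar x_k\wedge Kv_i\bar y_k\wedge Kv_i\bar z_k\\
&\wedge\widehat K_i(h\approx\underline{k-1}\wedge\bar x_{k-1}\approx\bar x_k\wedge\bar y_{k-1}\approx\bar z_k)\\
&\wedge\widehat K_i(h\approx\underline{k-1}\wedge\bar x_{k-1}\approx\bar z_k\wedge\bar y_{k-1}\approx\bar y_k)\\
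&\wedge K_i(h\approx\underline{k-1}\to R_{k-1}).
\end{aligned}$$
Since $R_{k-1}$ occurs only once in $R_k$, the formula $R_m$ has polynomial size.

For an input $a_0\cdots a_{p-1}$, let $E$ be the conjunction of the following:

- $u_p\approx0$, and $u_j\approx bu_{j+1}+\underline{a_j}$ for $j<p$, where the $u_j$ are new names;
- $\bar x_m\approx(\underline{q_0},0,u_0)$, where $q_0$ is the initial state;
- the equation saying that the first coordinate of $\bar y_m$ is the accepting state.

We claim that $E\wedge R_m$ is satisfiable over $\mathbf N_+$ iff the input is accepted.

*From a model to a run.* We show by induction that if $w\models R_k$, then $\bar y_k^w$ is reachable from $\bar x_k^w$ in at most $2^k$ steps. This is clear for $k=0$. For $k\ge1$, the witnesses of the two diamonds satisfy $R_{k-1}$. By the $Kv$-conjuncts, they agree with $w$ on $\bar x_k,\bar y_k,\bar z_k$. So there are runs of length at most $2^{k-1}$ from $\bar x_k^w$ to $\bar z_k^w$ and from $\bar z_k^w$ to $\bar y_k^w$. For $k=m$, the formula $E$ makes the run an accepting run on the input.

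*From a run to a model.* Pad an accepting run by repetition to $X_0,\dots,X_{2^m}$. The worlds of level $k$ are the intervals $[j2^k,(j+1)2^k]\subseteq[0,2^m]$. For $k\ge1$, join each of them to its two halves by $i(k)$-edges. The agents alternate, so this is a tree model.

At a world of level $k$, give $h$ the value $k$. For each $k'\ge k$, let $[s,s']$ be its ancestor of level $k'$, which is the world itself if $k'=k$. Give $\bar x_{k'}$ and $\bar y_{k'}$ the values $X_s$ and $X_{s'}$. If $k'>0$, give $\bar z_{k'}$ the value $X_{(s+s')/2}$. At level $0$, choose $e$ to witness Step. Give the $u_j$ the values required by $E$, and set all remaining values to $0$.

For $k\ge1$, the $i(k)$-class of a level-$k$ world consists of that world and its two halves. The three worlds agree on $\bar x_k,\bar y_k,\bar z_k$, and only the halves satisfy $h\approx\underline{k-1}$. By induction, $R_k$ holds at every world of level $k$. So the root satisfies $E\wedge R_m$. ∎

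This lower bound uses only two agents and unconditional $Kv$, and no announcements.

## 7. Proof of Theorem C

All formulas in this section are static. A *schema* is a formula that may also contain propositional letters. It is valid if it holds in all models over models of $T$, under all valuations of the letters. A *one-agent axiom* is obtained from a valid schema mentioning at most one agent by substituting formulas for the letters. The substituted formulas may mention any agents.

Let $\mathsf F(T)$ consist of these axioms, modus ponens and necessitation. It is sound.

The *amalgamation property* says that any two models of $T_\forall$ with a common substructure embed into a third model of $T_\forall$ by maps that agree on that substructure. It holds whenever $T$ has quantifier elimination [9, §8.4]. In particular it holds for $\mathrm{Th}\,\mathbf N_S$ [7, §3.1].

### Amalgamation implies strong completeness

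For an agent $i$, let $\chi^i$ result from $\chi$ by replacing each maximal subformula that begins with another agent's operator by a letter indexed by that subformula.

Let $\Delta$ be maximal $\mathsf F(T)$-consistent. Then $\{\chi^i:\chi\in\Delta\}$ is finitely satisfiable. Otherwise the negation of a finite conjunction from $\Delta$ would be a one-agent axiom.

Models are two-sorted first-order structures, and the truth clauses are first-order. By compactness and the Löwenheim–Skolem theorem, the whole set holds at a world $w_0$ of a countable one-agent model $M(\Delta,i)$ over a model of $T_\forall$. We may assume that this model is a single $i$-class.

For each of its worlds $v$, put $\Delta_v=\{\chi:v\models\chi^i\}$. This set respects the Boolean connectives. It contains every theorem $\theta$, because $K_i\theta\in\Delta$. So it is maximal consistent. Moreover $\Delta_{w_0}=\Delta$.

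Now start with one world labelled by a given maximal consistent set. Repeatedly choose a world $w$ and an agent $i$ such that $w$ does not yet belong to an *$i$-block*. Attach a fresh copy of $M(\Delta_w,i)$ as its $i$-block, identifying $w_0$ with $w$. Schedule the choices so that after $\omega$ steps every world lies in exactly one $i$-block for each $i$.

During the construction, we keep all values in one model $\mathfrak D$ of $T_\forall$, beginning with the value structure of the first block. When a later block is attached at $w$, the old valuation at $w$ and the new valuation at $w_0$ satisfy the same plain formulas, namely those in $\Delta_w$. So they generate isomorphic substructures. Amalgamate $\mathfrak D$ with the new value structure over this isomorphism. Embeddings preserve the truth values within each block.

The union of the resulting chain of structures satisfies $T_\forall$. Take the $i$-blocks as the $\sim_i$-classes. By induction on $\chi$, we have $w\models\chi$ iff $\chi\in\Delta_w$: for a formula beginning with $K_i$ or $Kv_i$, both sides are computed by the same clause in the $i$-block of $w$. Thus every consistent set is satisfiable.

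### Weak completeness implies amalgamation

Let $\mathfrak B_1,\mathfrak B_2\models T_\forall$ intersect in a common substructure $\mathfrak A$. A *split model* has as its worlds a disjoint union $\{w_0\}\cup W_1\cup W_2$. Values at $w_0$ lie in $\mathfrak A$, and values in $W_i$ lie in $\mathfrak B_i$. For $i=1,2$, the set $\{w_0\}\cup W_i$ is a $\sim_i$-class. All other classes, for all agents, are singletons.

Each class takes its values in a single model of $T_\forall$, so the truth clauses make sense. Every one-agent axiom is true at every world. To see this, restrict to the relevant class and interpret the letters by the truth sets of the substituted formulas. Truth at every world is preserved by modus ponens, necessitation and replacement of equivalents.

Suppose $\mathfrak B_1$ and $\mathfrak B_2$ have no amalgam over $\mathfrak A$. Apply compactness to their diagrams. We obtain tuples $\bar a$ in $A$ and $\bar b_i$ in $B_i$, and plain formulas $\beta_i$, such that $\mathfrak B_i\models\beta_i(\bar a,\bar b_i)$ but
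$$\beta_1(\bar c,\bar d_1)\wedge\beta_2(\bar c,\bar d_2)$$
has no solution in any model of $T_\forall$. Here $\bar c,\bar d_1,\bar d_2$ are disjoint tuples of names. It follows that
$$\theta=\bigwedge_{i=1,2}\bigl(Kv_i\bar c\wedge\widehat K_i\beta_i(\bar c,\bar d_i)\bigr)$$
is unsatisfiable over the models of $T$.

Take a split model with $W_i=\{w_i\}$, in which $\bar c$ has value $\bar a$ everywhere and $\bar d_i$ has value $\bar b_i$ at $w_i$. Then $\theta$ holds at $w_0$. So $\neg\theta$ is valid but not derivable in $\mathsf F(T)$. This proves part 1.

### The elimination rule is too weak for addition

The rule $\mathrm{Kv}^r$-Elim of [18] is
$$\frac{Kv_jc\wedge K_j(\varphi\to c\approx t)\to\psi}{Kv_j(\varphi,t)\to\psi}\qquad(c\text{ does not occur in }\varphi,\psi,t).$$
Let $T=\mathrm{Th}\,\mathbf N_+$ and
$$\theta=Kv_1x\wedge Kv_2x\wedge\widehat K_1(x+2y\approx2z)\wedge\widehat K_2(x+2y\approx S(2z)).$$
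This formula is unsatisfiable, since the value of $x$ would be both even and odd. We construct a class of split models on which the rule preserves validity and in which $\theta$ is satisfiable.

Let $\mathfrak F$ be the free commutative monoid on $1,\xi,\eta$, with $Su=u+1$. It satisfies P1–P5, so it satisfies $T_\forall$ by Lemma 5. Put $a_1=2\xi$ and $a_2=2\xi+1$. In a separate copy of $\mathfrak F$ for each $i$, let $\mathfrak B_i$ be the substructure generated by $a_i$, $\eta$ and $\xi+\eta$. The substructure generated by $a_i$ is the free commutative monoid on $1,a_i$. Identify these two substructures by setting $a_1=a_2=a$, and call the result $\mathfrak A$.

Let $f$ be the self-embedding of $\mathfrak F$ that fixes $1$ and $\xi$ and sends $\eta$ to $\eta+1$. It increases the element
$$k+la_i+m\eta+n(\xi+\eta)\qquad(k,l,m,n\in\mathbb N)$$
by $m+n$. So $f$ maps $\mathfrak B_i$ into itself, and its fixed points in $\mathfrak B_i$ are exactly the elements of $\mathfrak A$.

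Call a split model *symmetric* if $W_i=\{w_i,w_i'\}$ and $V(w_i',c)=f(V(w_i,c))$ for all names $c$ and $i=1,2$. In such a model, $w_i$ and $w_i'$ satisfy the same formulas, by induction. For atoms, this holds because $f$ is an embedding. For agent $i$, the two worlds lie in one class. For every other agent, their classes are singletons.

Suppose that $Kv_j(\varphi,t)\wedge\neg\psi$ holds at a world $w$ of a symmetric model, and that $c$ does not occur in $\varphi,\psi,t$. We redefine $c$ as follows.

- If the $j$-class of $w$ is a singleton, give $c$ the value of $t$ at each world.
- Otherwise the class is $\{w_0,w_j,w_j'\}$. Then some $o\in A$ is the value of $t$ at all $\varphi$-worlds of the class. Indeed, if $\varphi$ holds at $w_j$ or $w_j'$, it holds at both. In that case $t^{w_j}=t^{w_j'}=f(t^{w_j})$, so $o=t^{w_j}$ lies in $A$. If $\varphi$ holds at neither, take $o=t^{w_0}$. Give $c$ the value $o$ everywhere.

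In both cases the model remains symmetric and the premise of the rule fails at $w$. So the rule preserves validity on symmetric models. Hence every formula derivable in $\mathsf F(T)$ with this rule and replacement is valid on them.

Finally, take a symmetric model in which $x$ has value $a$ everywhere and $(y,z)$ has value $(\eta,\xi+\eta)$ at both $w_1$ and $w_2$. Then $\theta$ holds at $w_0$. So the valid formula $\neg\theta$ is not derivable. ∎

## References

1. A. Baltag. To know is to know the value of a variable. *Advances in Modal Logic* 11 (2016), 135–155.
2. A. Baltag and S. Smets. Group knowledge of hypothetical values. 2025. arXiv:2511.22379.
3. A. Baltag and S. Smets. The logic of data access and data exchanges. AiML 2026. arXiv:2606.31858.
4. P. Blackburn, M. de Rijke and Y. Venema. *Modal Logic*. Cambridge University Press, 2001.
5. A. Chandra, D. Kozen and L. Stockmeyer. Alternation. *J. ACM* 28 (1981), 114–133.
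6. Y. Ding. Axiomatization and complexity of modal logic with knowing-what operator on model class K. 2016. arXiv:1609.07684.
7. H. Enderton. *A Mathematical Introduction to Logic*, 2nd ed. Academic Press, 2001.
8. J. Halpern and Y. Moses. A guide to completeness and complexity for modal logics of knowledge and belief. *Artificial Intelligence* 54 (1992), 319–379.
9. W. Hodges. *Model Theory*. Cambridge University Press, 1993.
10. C. Lutz. NExpTime-complete description logics with concrete domains. *ACM Trans. Comput. Logic* 5 (2004), 669–705.
11. C. Lutz. Complexity and succinctness of public announcement logic. *Proc. AAMAS 2006*, 137–143.
12. Yu. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
13. C. Papadimitriou. On the complexity of integer programming. *J. ACM* 28 (1981), 765–768.
14. J. Plaza. Logics of public communications. *Proc. ISMIS 1989*, 201–216.
15. W. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. System Sci.* 4 (1970), 177–192.
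16. A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
17. Y. Venema. Derivation rules as anti-axioms in modal logic. *J. Symbolic Logic* 58 (1993), 1003–1034.
18. H. Wang. Knowing-value logic with successor arithmetic. AiML 2026. arXiv:2606.31891.
19. Y. Wang and J. Fan. Conditionally knowing what. *Advances in Modal Logic* 10 (2014), 569–587.
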